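\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\adj}{\mathop{\rm adj}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\rep}[1]{{\bf #1}}
\newcommand{\crep}[1]{\overline{\bf #1}}
\begin{document}

\begin{center}
{\large\bf $SO(10)$ Mass and Mixing Predictions\\
Valid for Every Family Symmetry}\\[0.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Predictions are derived for whole classes of $SO(10)$ models, with
arbitrary complex Yukawa couplings and hence arbitrary family symmetry.
When no effective $\crep{126}$ feeds the down quarks and charged leptons,
their masses are attainable if and only if
$|m_b-m_\tau|+|m_d-m_e|\le m_s+m_\mu$, and large atmospheric mixing must
come either from the neutrino mass matrix or from a lopsided texture.
With a $B-L$ adjoint and a single Higgs spinor, the range of $m_\tau/m_b$
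narrows fourfold to $1.04$--$1.08$, and the $\tau$ lepton is rotated from
the $b$ quark by $15^\circ$ to $23^\circ$. Yukawa sectors with one
symmetric and one antisymmetric matrix are shown to give
$|V_{td}|\le 0.002$, so that quark data alone exclude them.
\end{abstract}

\section{Fermion Masses and Mixings at the Unification Scale}

\subsection{Quarks and Charged Leptons}
Running in the standard model (SM), or in its minimal supersymmetric
extension (MSSM) with $\tan\beta=10$, gives the following ratios at the
GUT scale~\cite{dr,ahs}:
\begin{equation}
\begin{array}{lccccccc}
 & m_d/m_s & m_s/m_b & m_u/m_c & m_c/m_t & m_e/m_\mu & m_\mu/m_\tau
 & m_\tau/m_b\\[2pt]
{\rm SM:}   & 0.052 & 0.022 & 0.0020 & 0.0032 & 0.0047 & 0.059 & 1.69\\
{\rm MSSM:} & 0.051 & 0.019 & 0.0027 & 0.0025 & 0.0048 & 0.059 & 1.31
\end{array}
\label{eq:data}
\end{equation}
In the MSSM case $|V_{us}|=0.227$, $|V_{cb}|=0.040$, $|V_{ub}|=0.0036$ and
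$|V_{td}|\simeq 0.008$. The value $m_\tau/m_b=1.313\pm0.013$ refers to
superpartners at 3~TeV, without threshold corrections. To a good
approximation such corrections divide $m_b$ by $1+\eta_b$, divide $m_s$
and $m_d$ by $1+\eta_q$, and multiply $V_{cb}$, $V_{ub}$ and $V_{td}$ by
$(1+\eta_b)/(1+\eta_q)$~\cite{ahs}. The smaller leptonic corrections are
omitted here. Numerical values below use the MSSM row unless stated
otherwise. The inequalities themselves are exact.

\subsection{Atmospheric Mixing}
With the weak doublet on the left, the down quark and charged lepton mass
matrices have singular value decompositions
\begin{equation}
M_D=\sum_i d_i\,x_iy_i^T,\qquad M_L=\sum_i e_i\,x'_iy'^T_i ,
\label{eq:svd}
\end{equation}
where $(d_1,d_2,d_3)=(m_b,m_s,m_d)$ and
$(e_1,e_2,e_3)=(m_\tau,m_\mu,m_e)$. All fermions of a family lie in one
$\rep{16}$. Hence $x_1$, $y_1$ and $x'_1$, which describe $b_L$, $b_R$ and
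$\tau_L$, are directions in a common family space. The angle between unit
vectors, $\cos\angle(v,w)=|v^\dagger w|$, obeys the triangle inequality.
Define
\begin{equation}
\alpha=\angle(\tau_L,b_L),\qquad \alpha'=\angle(\tau_L,b_R),\qquad
\gamma=\angle(\nu_3,t_L).
\end{equation}
Oscillation data give $|U_{\tau3}|^2<0.56$~\cite{nufit}, that is,
$\angle(\tau_L,\nu_3)>41^\circ$, whereas $\angle(b_L,t_L)<3^\circ$.
If the running of the lepton mixing is neglected, it follows that
\begin{equation}
\alpha+\gamma>38^\circ .
\label{eq:atm}
\end{equation}
Here $\alpha$ measures the contribution of the charged leptons to the large
mixing, and $\gamma$ that of the seesaw matrix $M_\nu=-N^TM_R^{-1}N$.

\subsection{Singular Values}
For a matrix $M$ with singular values $s_1\ge\dots\ge s_n$, write
$\|M\|=s_1$, $\|M\|_1=\sum_i s_i$ and $M^s=(M+M^T)/2$. Three published
theorems will be used.
\begin{itemize}
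\item The diagonal entries, in any order, obey~\cite{thompson}
\begin{equation}
\sum_{i\le n}|M_{ii}|\le\sum_{i\le n}s_i,\qquad
\sum_{i<n}|M_{ii}|-|M_{nn}|\le\sum_{i<n}s_i-s_n .
\label{eq:thompson}
\end{equation}
\item Any two matrices of the same size obey~\cite{mirsky}
\begin{equation}
\sum_i|s_i(M)-s_i(M')|\le\|M-M'\|_1 .
\label{eq:mirsky}
\end{equation}
\item The possible ordered singular values of complex matrices $M$, $M'$
and $M+M'$ are characterized by homogeneous linear inequalities, and so
form a convex cone~\cite{fulton}.
\end{itemize}
An antisymmetric $3\times3$ matrix $X_{ij}=\epsilon_{ijk}a_k$ has singular
values $(|a|,|a|,0)$. Since two planes in $\mathbb C^3$ always share a line,
\begin{equation}
\|\Pi X\|=\|X\|\quad\hbox{for every orthogonal projector $\Pi$ of rank two.}
\label{eq:proj}
\end{equation}

\section{Types of $SO(10)$ Yukawa Sectors}
Albright's survey~\cite{albright} obtains predictions one model at a time,
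each with its own family symmetry. It traces the large atmospheric angle to
the seesaw in some models and to a lopsided $M_L$ in others. The aim here is
to find what the Higgs content predicts before any family symmetry is chosen.

Couplings of three $\rep{16}$'s to a $\rep{10}$ or a $\crep{126}$ are
symmetric, and contribute to $M_D$ and $M_L$ in the ratios $1:1$ and $1:-3$.
Couplings to a $\rep{120}$ are antisymmetric. Three types of sector result,
for any number of Higgs multiplets.
\begin{itemize}
\item Sectors with no $\crep{126}$, in which
\begin{equation}
M_L^s=M_D^s .
\label{eq:equal}
\end{equation}
This relation also holds for all Yukawa operators up to dimension five built
from Higgs fields in the $\rep{10}$, $\rep{16}$, $\crep{16}$, $\rep{45}$ and
$\rep{54}$, multiplied by any singlet flavons. Of the products of two such
fields, only $\crep{16}\times\crep{16}$ contains a
$\crep{126}$~\cite{slansky}, and the doublet in $\crep{16}_H$ has the wrong
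hypercharge to enter $M_D$ or $M_L$. The published mass matrices of Babu,
Pati and Wilczek~\cite{bpw} and of Albright and Barr~\cite{ab} both satisfy
Eq.~(\ref{eq:equal}).
\item Sectors with no $\rep{10}$, in which $M_L^s=-3M_D^s$.
\item Sectors with both representations. These include the
$\rep{10}+\crep{126}$ model~\cite{dr,jp} and the
$\rep{10}+\rep{120}+\crep{126}$ model~\cite{bbs}, which have been fitted
numerically.
\end{itemize}
I consider the first two types, at tree level and with canonical kinetic terms.

The closest earlier work is that of Lavoura, K\"uhb\"ock and
Grimus~\cite{lkg} on the $\rep{10}+\rep{120}$ sector. Extending a two-family
result of Bajc and Senjanovi\'c~\cite{bs}, they derived a necessary condition
which reduces to $|m_b-m_\tau|\le m_s+m_\mu$ for a massless first family.
Their derivation uses only Eq.~(\ref{eq:equal}). They then excluded that
sector by a numerical fit to MSSM inputs. The $\rep{120}+\crep{126}$ sector
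was analyzed for two families in~\cite{bmsv} and rejected by fits
in~\cite{dr,jp}. Sectors with a second $\rep{10}$ or $\rep{120}$ were studied
numerically in~\cite{fot}. Preda, Senjanovi\'c and Zantedeschi~\cite{psz}
pointed out that nonsupersymmetric models with small representations need
dimension-six operators.

Result 1 below replaces the necessary condition of~\cite{lkg} by the exact
one. The numerical change is of first-family size, and the main gain is
sufficiency. Results 2 and 3 concern the atmospheric angle and a much narrower
mass window. Result 4 replaces the exclusions by fitting with an inequality
that involves no lepton data.

\section{Models with Equal Symmetric Parts}

\subsection{The Allowed Masses}
{\bf Result 1.} {\it Complex $3\times3$ matrices with equal symmetric parts
and ordered singular values $d_i$ and $e_i$ exist if and only if}
\begin{equation}
|d_1-e_1|+|d_3-e_3|\le d_2+e_2,\qquad d_3\le e_1,\qquad e_3\le d_1 .
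\label{eq:cone}
\end{equation}

To prove necessity, rephase $x_1$ and $y_1$ oppositely so that
$x_1^\dagger y_1=\cos2\theta\ge0$. A change of family basis acts on both
vectors by the same unitary matrix, so one may take
$x_1=(\cos\theta,i\sin\theta,0)^T$ and $y_1=x_1^*$. Let $\Omega$ be unitary
with first column $x_1$ and third column $(0,0,1)^T$. Then
$\Omega^\dagger M_D\Omega=d_1\oplus C$, where $C$ has singular values
$d_2,d_3$. This conjugation preserves the $33$ entry and the trace of the
upper $2\times2$ block. As $M_D$ and $M_L$ have the same diagonal,
\begin{equation}
(M_L)_{11}+(M_L)_{22}=d_1+C_{11},\qquad (M_L)_{33}=C_{22}.
\end{equation}
Applying Eq.~(\ref{eq:thompson}) first to $M_L$ and then to $C$ gives
\begin{equation}
\begin{array}{l}
d_1\le e_1+e_2+e_3-|C_{22}|+|C_{11}|\le e_1+e_2+e_3+d_2-d_3,\\[3pt]
d_1\le e_1+e_2-e_3+|C_{22}|+|C_{11}|\le e_1+e_2-e_3+d_2+d_3 .
\end{array}
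\label{eq:chain}
\end{equation}
These two bounds, with their images under $d\leftrightarrow e$, make up the
first condition. The other two hold because $M_D$ and $M_L$ agree on a null
vector of $M_D-M_L$. The first line of Eq.~(\ref{eq:chain}), applied to the
pair $M,M^s$, and the triangle inequality also give
\begin{equation}
s_1-s_2+s_3\le\|M^s\|_1\le s_1+s_2+s_3 .
\label{eq:sym}
\end{equation}

For sufficiency, it is enough that $M_D-M_L$ have singular values $(a,a,0)$
for some $a$. Multiplying both matrices by suitable common unitary factors on
the left and right then makes their difference antisymmetric. By the convexity
theorem, the attainable pairs $(d;e)$ are therefore closed under addition.

Diagonal matrices attain any pair in which some $d_i$ equals some $e_j$ and
the remaining values $p_1\ge p_2$ and $q_1\ge q_2$ obey
\begin{equation}
|p_1-q_1|\le p_2+q_2 .
\label{eq:two}
\end{equation}
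Indeed the two intervals $[\,|p_k-q_k|,\,p_k+q_k]$ then share a point $a$,
and phases can be chosen so that both differences have modulus $a$.

Now assume Eq.~(\ref{eq:cone}) and, without loss of generality,
$\delta=d_3-e_3\ge0$. Put $h=\max(0,\delta-e_1+e_2)$ and
$k=\min(h,d_1-d_2)$, so that $0\le k\le h\le\delta$. Then $(d;e)$ is the sum of
\begin{equation}
\begin{array}{ll}
{\rm I:}&(\delta+k,\ \delta,\ \delta;\ \ \delta,\ h,\ 0),\\[3pt]
{\rm II:}&(d_1-\delta-k,\ d_2-\delta,\ e_3;\ \ e_1-\delta,\ e_2-h,\ e_3).
\end{array}
\end{equation}
All four triples are ordered, where $e_2-h\ge e_3$ follows from $d_3\le e_1$.
Pair I has the common value $\delta$, and Eq.~(\ref{eq:two}) reads
$\delta+k-h\le\delta$. Pair II has the common value $e_3$, and
Eq.~(\ref{eq:two}) reads $|d_1-e_1-k|\le d_2+e_2-\delta-h$. For $h=0$ this is
the hypothesis. For $h>0$ one has $q_1=q_2$, so only $p_1-q_1\le p_2+q_2$
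needs checking. That follows from the hypothesis if $k=h$, and from $p_1=p_2$
if $k=d_1-d_2$. Both pairs are thus attainable, which completes the proof.

For hierarchical masses the criterion is simply
\begin{equation}
|m_b-m_\tau|+|m_d-m_e|\le m_s+m_\mu,\qquad\hbox{or}\qquad
0.927\le m_\tau/m_b\le1.082 .
\label{eq:window}
\end{equation}
This is the only constraint common to all models obeying
Eq.~(\ref{eq:equal}). Two $\rep{120}$'s supply the two antisymmetric parts. A
second $\rep{10}$ supplies a symmetric $M_U=N$ with any up quark masses and
CKM matrix, and $M_R=-NM_\nu^{-1}N^T$ then gives any nonsingular $M_\nu$.

When Eq.~(\ref{eq:window}) fails, the least possible $\crep{126}$
contribution is also determined. Write $(M_D-M_L)^s=4Y$ and
$\Gamma=|m_b-m_\tau|+|m_d-m_e|-m_s-m_\mu$. For $m_\tau>m_b$ and $\Gamma>0$,
\begin{equation}
\min\|Y\|_1=\Gamma/4 .
\label{eq:least}
\end{equation}
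The lower bound follows by applying Result 1 to $M_D$ and $M_L+4Y$ and using
Eq.~(\ref{eq:mirsky}). It is reached by taking a solution with $m_\tau$
lowered by $\Gamma$ and adding $\Gamma x'_1y'^T_1$ to $M_L$. With SM running
the minimum is $0.14\,m_b$. This makes the observation of~\cite{psz}
quantitative for arbitrary three-family couplings.

\subsection{The Two Sources of Large Atmospheric Mixing}
{\bf Result 2.} {\it If $M_L^s=M_D^s$, then}
\begin{equation}
m_b\sin\alpha\,\sin\alpha'\le m_s+m_d+m_\mu+m_e .
\label{eq:dich}
\end{equation}

Let $\Pi$ project orthogonally to $x'_1$. The matrices $\Pi M_D\Pi^T$ and
$\Pi M_L\Pi^T$ have the same symmetric part. Since $\Pi$ removes the $m_\tau$
term, that part has $\|\cdot\|_1$ at most $m_\mu+m_e$. The $m_b$ term of
$\Pi M_D\Pi^T$ has rank one and singular value $m_b\sin\alpha\sin\alpha'$.
By Eq.~(\ref{eq:sym}), this is also the norm of its symmetric part. The other
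terms contribute at most $m_s+m_d$, and Eq.~(\ref{eq:dich}) follows.

Throughout the window (\ref{eq:window}) this gives
$\sin\alpha\sin\alpha'<0.085$, so $\tau_L$ lies within $17^\circ$ of $b_L$ or
of $b_R$. In the first case Eq.~(\ref{eq:atm}) requires $\gamma>21^\circ$
from the neutrino mass matrix. In the second, $\tau_L$ follows the
right-handed $b$ quark, which is the lopsided mechanism of~\cite{ab}. The two
mechanisms listed in~\cite{albright} are therefore the only ones available to
this class.

\section{Predictions for Particular Higgs Contents}

\subsection{$SO(10)$ with a $B-L$ Adjoint and One Higgs Spinor}
Consider all Yukawa operators up to dimension five involving
\begin{equation}
\begin{array}{ll}
{\rm Matter\ Fields:}&\rep{16}_1,\ \rep{16}_2,\ \rep{16}_3\\
{\rm Higgs\ Fields:}&\rep{10}_H{\rm 's},\ \rep{16}_H,\ \crep{16}_H,\
\rep{45}_H\ {\rm with}\ \langle\rep{45}_H\rangle\propto B-L .
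\end{array}
\end{equation}
The model of~\cite{bpw} is one member of this class. Bose symmetry removes the
$\rep{120}$ from $\rep{16}_H\rep{16}_H$, so the antisymmetric entries come
only from $\rep{10}_H\rep{45}_H$ and are proportional to $B-L$. Thus
\begin{equation}
M_D=S+A,\qquad M_L=S+tA,\qquad t=-3,
\label{eq:bl}
\end{equation}
with $S$ symmetric and $A$ antisymmetric, both complex.

\medskip\noindent
{\bf Result 3.} {\it Let $m_e<m_d$.

(a) For any real $t$ with $|t|\ge1$,
\begin{equation}
m_b-m_s-m_d-m_e\ \le\ m_\tau-m_\mu\ \le\ m_b+m_s-m_d+m_e .
\label{eq:narrow}
\end{equation}

(b) For $t=-3$, real $S$ and $A$ attain every spectrum in this range once its
lower end is raised by $2(m_d+m_e)$, provided $m_s<m_\mu$ and
$m_\tau+m_\mu+m_e<\sqrt3\,(m_b-m_s-m_d)$.

(c) For $t=-3$, let $\Xi^2=\sum_ie_i^2-\sum_id_i^2$. If $\Xi\ge m_s$ and
$m_\tau>m_\mu,m_s$, then}
\begin{equation}
\frac{(\Xi-m_s)^2-m_\mu^2}{m_\tau^2-m_\mu^2}\ \le\ \sin^2\alpha\ \le\
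\frac{\Xi^2}{(m_\tau-m_s)^2}.
\label{eq:angle}
\end{equation}

The upper limit in (a) is part of Result 1. For the lower limit I use the
invariants $P=\sum_is_i^2$, $Q=\sum_{i<j}s_i^2s_j^2$ and $R=\det M$, as
in~\cite{lkg}, combined into a quartic of the kind that occurs in the
quaternion method for fitting rotations~\cite{horn}. With
$G(\phi)=(P-\phi^2)^2-4Q$,
\begin{equation}
\begin{array}{rl}
G(\phi)-8\phi|R|=&(\phi-s_1-s_2-s_3)(\phi-s_1+s_2+s_3)\\
&\times(\phi+s_1-s_2+s_3)(\phi+s_1+s_2-s_3),
\end{array}
\label{eq:quartic}
\end{equation}
and $G+8\phi|R|$ is obtained by reversing the sign of $s_3$. The signs of the
factors show that
\begin{equation}
\begin{array}{ll}
G>8\phi|R|&{\rm for}\quad 0\le\phi<s_1-s_2-s_3,\\[3pt]
G<-8\phi|R|&{\rm for}\quad s_1-s_2+s_3<\phi<s_1+s_2-s_3 .
\end{array}
\label{eq:signs}
\end{equation}
Choose the family basis in which $A_{ij}=a\,\epsilon_{1ij}$ with $a\ge0$, so that
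\begin{equation}
S+tA=\begin{pmatrix}\sigma&w^T\\ w&B\end{pmatrix},\qquad
B=S_2+ta\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
For real $t$ one has $\det B=\det S_2+t^2a^2$, and
\begin{equation}
\ell^2\equiv\tr B^\dagger B-2\re\det B=|B_{11}-B_{22}^*|^2+|B_{12}+B_{21}^*|^2
\end{equation}
does not depend on $t$. Since $Q$ is the sum of the squared moduli of the
$2\times2$ minors,
\begin{equation}
\begin{array}{l}
P=P_S+2t^2a^2,\qquad R=R_S+t^2a^2\sigma,\\[3pt]
Q=Q_S+2t^2a^2\left(\re\det S_2+|\sigma|^2+|w|^2\right)+t^4a^4,\\[3pt]
G=G_S-4t^2a^2\left(\phi^2+|\sigma|^2-\ell^2\right).
\end{array}
\label{eq:affine}
\end{equation}

The key step is that the singular values of $S+tA$ satisfy, for every real $t$,
\begin{equation}
s_1-s_2-s_3\le|\sigma|+\ell,\qquad s_1-s_2+s_3\ge|\sigma|-\ell .
\label{eq:key}
\end{equation}
To see this, replace $B$ by $q=[B+(\adj B)^\dagger]/2$, where $\adj$ denotes
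the adjugate. The matrix $q$ is a number $m\ge0$ times an $SU(2)$ matrix, and
$\|B-q\|_1=\ell$. By Eq.~(\ref{eq:mirsky}) it therefore suffices to prove
Eq.~(\ref{eq:key}) for the modified matrix with $\ell=0$. Its minors give
\begin{equation}
P=|\sigma|^2+2(m^2+|w|^2),\qquad Q=(m^2+|w|^2)^2+2\re(\sigma^*R),
\end{equation}
so that $G(|\sigma|)=-8\re(\sigma^*R)$. Hence $\phi=|\sigma|$ lies in neither
interval of Eq.~(\ref{eq:signs}). Also $|\sigma|\le s_1\le s_1+s_2-s_3$, and
equality throughout would imply $|\sigma|=s_1-s_2+s_3$. It follows that
$s_1-s_2-s_3\le|\sigma|\le s_1-s_2+s_3$, as required.

Suppose now that the lower limit in (a) fails, and choose $\phi$ with
\begin{equation}
e_1-e_2+e_3<\phi<d_1-d_2-d_3 .
\label{eq:suppose}
\end{equation}
Because $|t|\ge1$, $M_D$ is a convex combination of $M_L$ and $M_L^T$. Thus
$\phi<d_1\le e_1\le e_1+e_2-e_3$, and Eq.~(\ref{eq:signs}) gives
$G_D-G_L>8\phi|R_L-R_D|$. By Eq.~(\ref{eq:affine}) this says
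\begin{equation}
4(t^2-1)a^2\left[(\phi-|\sigma|)^2-\ell^2\right]>0 .
\end{equation}
But Eqs.~(\ref{eq:key}) and (\ref{eq:suppose}) put $\phi$ between
$|\sigma|-\ell$ and $|\sigma|+\ell$. This contradiction proves (a).

For (b), associate with a real matrix the polynomial $F=G-8\phi R$, which
determines its singular values. Let $F_D$ and $F_L$ be the monic quartics
whose roots are, respectively,
\begin{equation}
\begin{array}{ll}
\lambda_1=m_b+m_s-m_d,&\lambda'_1=m_\tau+m_\mu+m_e,\\
\lambda_2=m_b-m_s+m_d,&\lambda'_2=m_\tau-m_\mu-m_e,\\
\lambda_3=-m_b+m_s+m_d,&\lambda'_3=-m_\tau+m_\mu-m_e,\\
\lambda_4=-m_b-m_s-m_d,&\lambda'_4=-m_\tau-m_\mu+m_e .
\end{array}
\end{equation}
By Eq.~(\ref{eq:quartic}) they describe the desired masses. In the interior
of the range in (b),
\begin{equation}
\lambda'_1>\lambda_1>\lambda'_2>\lambda_2>0>\lambda_3>\lambda'_3>
\lambda_4>\lambda'_4 .
\end{equation}
Neither quartic has a cubic term, so $\Delta=F_D-F_L$ is a quadratic. It is
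positive at $\lambda_1,\lambda_4$ and negative at $\lambda_2,\lambda_3$. Its
zeros are therefore $\phi_+\in(\lambda_2,\lambda_1)$ and
$\phi_-\in(\lambda_4,\lambda_3)$, and $F_D$ is negative at both.

The quartic $F_0=F_D+\Delta/8$ is then negative at $\phi_\pm$. It is positive
at zero, because the last proviso in (b) ensures $9F_D(0)>F_L(0)$. Its roots
thus obey $\kappa_1>\phi_+>\kappa_0>0>\kappa_2>\phi_->\kappa_3$ and sum to
zero. For $i=1,2,3$ set
\begin{equation}
S=\diag\Big(\frac{\kappa_i+\kappa_0}{2}\Big),\quad
A_{ij}=\epsilon_{ijk}a_k,\quad
a_i^2=\frac{\Delta(\kappa_i)}{32\prod_{j\ne i}(\kappa_i-\kappa_j)} ,
\label{eq:solution}
\end{equation}
where $j$ also runs over $1,2,3$. Each $a_i^2$ is positive. Expansion of $P$,
$Q$ and $R$, followed by Lagrange interpolation, gives for $S+tA$
\begin{equation}
F=F_0-4t^2\sum_ia_i^2\prod_{j\ne i}(\phi-\kappa_j)=F_0-t^2\Delta/8 .
\end{equation}
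This equals $F_D$ at $t=1$ and $F_L$ at $t=-3$. The end points of the range
follow by compactness, which proves (b).

For (c), put $X=M_D-M_L=4A$. The expression for $P$ in Eq.~(\ref{eq:affine})
shows that $\|X\|^2=16a^2=\Xi^2$. Let $\Pi$ project orthogonally to $x_1$, so
that $\|\Pi M_D\|=m_s$. By Eq.~(\ref{eq:proj}),
\begin{equation}
(\Xi-m_s)^2\le\|\Pi M_L\|^2\le m_\mu^2+(m_\tau^2-m_\mu^2)\sin^2\alpha ,
\end{equation}
which is the lower bound. The upper bound follows Wedin's
argument~\cite{wedin}. With $\alpha_R=\angle(y_1,y'_1)$, the identity
$m_\tau\Pi x'_1=\Pi(M_D-X)y'^*_1$ gives
$m_\tau\sin\alpha\le m_s\sin\alpha_R+\Xi$. The transposed matrices give the
same relation with $\alpha\leftrightarrow\alpha_R$. The larger of the two
sines is therefore at most $\Xi/(m_\tau-m_s)$, which completes the proof.

With the ratios in Eq.~(\ref{eq:data}), every model of this class predicts
\begin{equation}
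1.041\le m_\tau/m_b\le1.082,\qquad 15^\circ<\alpha<23.2^\circ,\qquad
\gamma>14^\circ .
\label{eq:pred}
\end{equation}
The mass range is about a quarter as wide as that of~\cite{lkg}, and by (b)
it can be narrowed by at most a further $0.003$. It calls for a
supersymmetric threshold correction $\eta_b$ between about $-0.21$ and $-0.17$.
At leading order Eq.~(\ref{eq:angle}) is the sum rule
\begin{equation}
\cos\alpha\simeq m_b/m_\tau .
\end{equation}
The relation $m_b\simeq m_\tau(1-8\epsilon^2)$ found for the particular
texture of~\cite{bpw} is its small-angle form, with $\alpha\simeq4\epsilon$.
The charged leptons thus always supply a sizable part of the atmospheric
angle, but never all of it. A fully lopsided model needs a larger Higgs
sector, such as the second spinor of~\cite{ab}.

\subsection{$SO(10)$ without a $\rep{10}_H$}
For any number of $\rep{120}_H$ and $\crep{126}_H$ fields, Result 1 applies
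to $M_D$ and $-M_L/3$. It gives
\begin{equation}
|3m_b-m_\tau|+|3m_d-m_e|\le3m_s+m_\mu,\qquad\hbox{or}\qquad
2.78\le m_\tau/m_b\le3.25 .
\end{equation}
This is the exact three-family form of the relation $m_\tau\simeq3m_b$
of~\cite{bmsv}. Both rows of Eq.~(\ref{eq:data}) are far outside the range.

\subsection{$SO(10)$ with One Symmetric and One Antisymmetric Matrix}
Threshold corrections can move $m_\tau/m_b$. A test that does not use this
ratio is available for the smallest sectors,
\begin{equation}
{\rm Higgs\ Fields:}\quad\rep{10}_H,\ \rep{120}_H\qquad{\rm or}\qquad
\crep{126}_H,\ \rep{120}_H .
\end{equation}
Neither quark mass matrix can be purely antisymmetric, since it would have two
equal masses. In this subsection, rescale the two matrices so that $m_b=1$ and
$m_t=1$. After a phase is absorbed into $M_U$,
\begin{equation}
M_D=S+t_dA,\qquad \rho M_U=S+t_uA,
\label{eq:pencil}
\end{equation}
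with $t_u,t_d$ complex and $\rho>0$. Result 1 implies
$\rho\le\bar\rho\equiv(1+m_s)/(1-m_c)$. Define the measurable quantities
\begin{equation}
\begin{array}{l}
r_i^2=|V_{id}|^2m_d^2+|V_{is}|^2m_s^2+|V_{ib}|^2\quad(i=u,c),\qquad
T=\sqrt{r_u^2+r_c^2}+\bar\rho\,m_c,\\[5pt]
K=m_s-m_d-\bar\rho^2(m_c+m_u+m_cm_u),\qquad
Z=\dfrac{\bar\rho\,(m_c+m_u)\,T^2}{K-T^2}.
\end{array}
\end{equation}

\noindent
{\bf Result 4.} {\it If Eq.~(\ref{eq:pencil}) holds and $K>T^2$, then}
\begin{equation}
|V_{td}|\,m_s\le r_u\,(Z+\bar\rho\,m_c)+r_c\,(Z+\bar\rho\,m_u).
\label{eq:vtd}
\end{equation}

Work in the family basis in which $M_UM_U^\dagger=\diag(m_u^2,m_c^2,1)$. The
first two rows of $M_U$ then have lengths $m_u,m_c$, and those of $M_D$ have
lengths $r_u,r_c$. Write $A_{ij}=\epsilon_{ijk}a_k$ and
$X=M_D-\rho M_U=(t_d-t_u)A$, and put
\begin{equation}
\xi=\|X\|=|t_d-t_u||a|,\qquad \Theta=\rho\|M_U-M_U^T\|=2|t_u||a| .
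\end{equation}
Equation~(\ref{eq:proj}), applied to the first two rows, gives $\xi\le T$.

Next, $\adj(S+tA)$ is quadratic in $t$ and is transposed under $t\to-t$. Its
symmetric part is therefore $\adj S+t^2aa^T$, and so
\begin{equation}
(\adj M_D)^s=\rho^2(\adj M_U)^s+(t_d^2-t_u^2)\,aa^T .
\end{equation}
The singular values of $\adj M_D$ are $m_s$, $m_d$ and $m_sm_d$, and likewise
for $\adj M_U$. Take $\|\cdot\|_1$ of both sides, using Eq.~(\ref{eq:sym})
and $|t_d+t_u||a|\le\xi+\Theta$. This yields $K\le\xi(\xi+\Theta)$.

The matrices $X$ and $M_U-M_U^T$ are both proportional to $A$, and the $12$
entry of the latter has modulus at most $m_c+m_u$. Hence
$|X_{12}|\,\Theta\le\xi\rho\,(m_c+m_u)$. Since $\xi\Theta\ge K-\xi^2>0$,
\begin{equation}
|X_{12}|\le\frac{\rho\,(m_c+m_u)\,\xi^2}{K-\xi^2}\le Z .
\end{equation}

Let $v$ and $v'$ be the first two rows of $M_D=\rho M_U+X$, and let $\perp$
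denote their first two components. As $X$ is antisymmetric,
$|v_\perp|\le Z+\bar\rho m_u$ and $|v'_\perp|\le Z+\bar\rho m_c$. Splitting
$v'$ into $v'_\perp$ and its third component gives
\begin{equation}
|v\times v'|\le r_u|v'_\perp|+r_c|v_\perp| .
\end{equation}
On the other hand, the Cauchy--Binet formula and the unitarity of the CKM
matrix give
\begin{equation}
|v\times v'|^2=|V_{td}|^2m_s^2+|V_{ts}|^2m_d^2+|V_{tb}|^2m_d^2m_s^2 .
\end{equation}
Together these prove Eq.~(\ref{eq:vtd}).

For the MSSM inputs, $r_u=0.0057$, $r_c=0.044$, $T=0.047$, $K=0.0154$ and
$Z=4.3\times10^{-4}$. The bound is
\begin{equation}
|V_{td}|\le0.002,
\end{equation}
four times smaller than the observed value.

The conflict does not depend on these precise inputs. Assume only
\begin{equation}
\begin{array}{llll}
m_s\le0.03,&m_c\le0.004,&m_d\le0.06\,m_s,&m_u\le0.003\,m_c,\\[2pt]
|V_{us}|\le0.23,&|V_{cb}|\le2.5\,m_s,&|V_{ub}|\le0.25\,m_s,&
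|V_{td}|\ge0.4\,m_s .
\end{array}
\label{eq:box}
\end{equation}
The last three conditions involve ratios that run very little and are
unaffected by $\eta_b$ and $\eta_q$. At $M_Z$ these ratios are $2.23$, $0.20$
and $0.46$, from the inputs of~\cite{ahs}.

If $m_s\ge3m_c$, then $\bar\rho\le1.035$, $r_u\le0.345\,m_s$,
$r_c\le(r_u^2+r_c^2)^{1/2}\le2.705\,m_s$ and $T\le3.05\,m_s$. Furthermore
\begin{equation}
\frac{K-T^2}{m_s}\ge0.916-1.075\,\frac{m_c}{m_s}-7.32\,m_s\ge0.469 .
\end{equation}
The middle expression is concave in $m_s$, so the last step needs checking
only at $m_s=3m_c$ and $m_s=0.03$. It follows that
$Z\le20.6\,m_cm_s\le0.083\,m_s$. Equation~(\ref{eq:vtd}) then gives
$|V_{td}|\le0.38\,m_s$, contrary to Eq.~(\ref{eq:box}). Both sectors
therefore require
\begin{equation}
\frac{m_s}{m_b}<3\,\frac{m_c}{m_t},
\label{eq:three}
\end{equation}
whereas the data in Eq.~(\ref{eq:data}) have a factor of $6.9$ or $7.6$ in
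place of $3$. Threshold corrections could restore Eq.~(\ref{eq:three}) only
if $(1+\eta_b)/(1+\eta_q)<0.44$. Since no lepton data were used, modifying
the lepton masses cannot help.

The other two-matrix sectors are easily listed. Two $\rep{10}$'s or two
$\crep{126}$'s give $M_L\propto M_D$, and two $\rep{120}$'s give degenerate
masses. Only $\rep{10}+\crep{126}$ remains. Without a $\crep{126}$, at least
three matrices are needed. Three do suffice in the range of Result 3(b):
Eq.~(\ref{eq:solution}) uses one $\rep{10}$ and one $\rep{120}$, and a second
$\rep{10}$ supplies $M_U$.

\section{Concluding Remarks}
Several predictions previously obtained from chosen textures follow from the
Higgs content alone. Without an effective $\crep{126}$, the down quark and
charged lepton masses are restricted by Eq.~(\ref{eq:window}) and by nothing
else, and the atmospheric mixing has just two possible sources. With a $B-L$
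adjoint and one spinor, no family symmetry can move $m_\tau/m_b$ or the
charged lepton rotation outside Eq.~(\ref{eq:pred}). With only one symmetric
and one antisymmetric matrix, the quark sector already fails. The first two
classes are compatible with MSSM running only for $\eta_b$ below about
$-0.17$, and they are incompatible with SM running.

The inequalities are exact for the stated mass matrices, while their numerical
forms depend on the running quoted in Section~1. Intermediate scales or large
mixing with heavy matter can modify the inputs or the matrices. A strip of
width $2(m_d+m_e)$ at the lower end of Eq.~(\ref{eq:narrow}) is left
undecided, as is the full viability of one $\rep{10}$ with two $\rep{120}$'s.
No model with fewer parameters than those reviewed in~\cite{albright} has been
constructed here. Finally, a free $M_R$ accommodates any solar angle and any
neutrino mass ordering, so predicting those quantities still requires a theory
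of the right-handed Majorana matrix.

\end{document}
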